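\documentclass[10pt]{amsart}
\usepackage{amssymb, amsthm}
\usepackage{enumitem}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}
\renewcommand{\thetheo}{\Alph{theo}}
\newtheorem*{corol}{Corollary}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}
\theoremstyle{remark}
\newtheorem*{question}{Question}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Sph}{\mathbb{S}}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}
\renewcommand{\setminus}{\smallsetminus}
\DeclareMathOperator{\interior}{int}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\vol}{vol}

\title{Optimal Regularity of Peano Curves with Smooth Footprints}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
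In every dimension $n \ge 2$ we construct Peano curves $\gamma : [0,\infty) \to \R^n$ whose footprints $\gamma([0,t])$ are bounded by $C^\infty$ hypersurfaces, close to spheres and tangent to one hyperplane field, and we determine all possible moduli of continuity of the field and of the curve. The field can have a given modulus if and only if that modulus fails Osgood's condition. The curve can have a given modulus if and only if that modulus is weaker than every H\"older modulus. This answers a question of Bochi and Milet. We also show that the two moduli constrain each other, and we find the H\"older thresholds for $C^r$ footprints and for convex footprints: they are $1/(n+r-1)$ and $1/(n+1)$.
\end{abstract}

\maketitle

\section{Introduction}

Fix $n \ge 2$. By a \emph{Peano curve} we mean a continuous map $\gamma$ from an interval to $\R^n$ whose image contains a ball. When the interval starts at $0$, the sets $K_t = \gamma([0,t])$ are the \emph{footprints} of $\gamma$. Bochi and Milet \cite{BM} found a planar Peano curve whose footprints are bounded by $C^\infty$ curves, all tangent to one continuous line field. They asked for the optimal moduli of continuity of the field and of the curve, and in particular whether these can be H\"older. They also suggested, without proof, that such curves exist in every dimension. We settle both matters.

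A \emph{modulus} is a continuous, concave, nondecreasing function $[0,\infty) \to [0,\infty)$ that vanishes exactly at $0$. Given a modulus $\omega$, a map $f$ is \emph{$\omega$-continuous} if $\operatorname{dist}(f(x),f(x')) \le C\omega(|x-x'|)$ for some constant $C$. The distance between two hyperplanes is the norm of the difference of their orthogonal projections. We write
$$
\Omega(v) = \int_0^v \frac{ds}{\omega(s)} \in [0,\infty].
$$
Osgood's uniqueness condition for differential equations \cite{Osgood} is $\Omega(1) = \infty$.

Let $r \in \{1,2,\dots,\infty\}$. A \emph{$C^r$ domain} is a compact $n$-dimensional submanifold of $\R^n$ with $C^r$ boundary. A \emph{$C^r$ pair} $(\gamma,\Lambda)$ consists of a Peano curve $\gamma : [0,\infty) \to \R^n$ and a continuous hyperplane field $\Lambda$ on $\R^n \setminus \{\gamma(0)\}$ such that each $K_t$, $t>0$, is a $C^r$ domain whose boundary contains $\gamma(t)$, avoids $\gamma(0)$, and is everywhere tangent to $\Lambda$. The pair \emph{has moduli $(\sigma,\omega)$} if $\gamma$ is locally $\sigma$-continuous and $\Lambda$ is locally $\omega$-continuous. Local regularity of $\gamma$ always refers to $(0,\infty)$, and asymptotic statements in $\tau$ refer to $\tau \to 0$.

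The theorem of \cite{BM} provides a $C^\infty$ pair for $n=2$. Our main result is the following.

\begin{theo}\label{thm:A}
Let $n \ge 2$, and let $\sigma$ and $\omega$ be moduli.
\begin{enumerate}[label=\upshape(\alph*)]
\item\label{A:field} There is a $C^\infty$ pair with $\Lambda$ locally $\omega$-continuous if and only if $\Omega(1) < \infty$.
\item\label{A:curve} There is a $C^\infty$ pair with $\gamma$ locally $\sigma$-continuous if and only if
\begin{equation}\label{eq:subholder}
\sigma(\tau)/\tau^\alpha \to \infty \quad \text{for every } \alpha > 0.
\end{equation}
In that case $\Lambda$ can at the same time be locally $\beta$-H\"older for all $\beta<1$.
\item\label{A:joint} Suppose that $\sigma$ satisfies \eqref{eq:subholder} and $\sigma\big(\tau/\sigma(\tau)^n\big) = O(\sigma(\tau))$. There is a $C^\infty$ pair with moduli $(\sigma,\omega)$ if and only if $\Omega(\tau) = O(\sigma(\tau))$.
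\item\label{A:finite} For $r<\infty$ and $\alpha>0$, there is a $C^r$ pair with $\gamma$ locally $\alpha$-H\"older if and only if $\alpha < 1/(n+r-1)$.
\end{enumerate}
In all the existence statements, the boundaries $\partial K_t$ can be taken close to spheres.
\end{theo}

The last sentence has the following meaning. Let $\Sph$ be the unit sphere of $\R^n$, and let $r$ be the smoothness of the pair. Prescribe an upper semicontinuous $k : (0,\infty) \to \N$ with $k \le r$, and a lower semicontinuous $\epsilon : (0,\infty) \to (0,\infty)$. Then we can arrange that, for all $t>0$,
\begin{equation}\label{eq:close}
K_t = \{ yx \mid x \in \Sph,\ 0 \le y \le R_t(x) \}, \qquad \|R_t - t\|_{k(t)} < \epsilon(t),
\end{equation}
where $R_t \in C^r(\Sph)$ is positive and $\|\cdot\|_k$ is the $C^k$ norm.

So in the setting of \cite{BM} the field can be H\"older of every exponent less than $1$, while the curve is never H\"older. Part~\ref{A:joint} shows that the two cannot be optimized independently. For example, if $a,b>0$ and
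$$
\sigma(\tau) = \big(\log \tfrac1\tau\big)^{-a}, \qquad \omega(s) = s \big(\log \tfrac1s\big)^{1+b}
$$
near $0$, then a $C^\infty$ pair with these moduli exists exactly when $a \le b$.

All the examples come from one statement about arbitrary moduli. For $p>0$, put $\eta_p(\tau) = \tau/\sigma(\tau)^p$ and consider the condition
\begin{equation}\label{eq:star}
\Omega(\eta_p(\tau)) = O(\sigma(\tau)), \qquad \eta_p(\tau) = O(\sigma(\tau)^k) \ \text{ for all integers } 1 \le k \le r. \tag{$*_p$}
\end{equation}

\begin{theo}\label{thm:B}
Let $n \ge 2$ and $r \in \{1,2,\dots,\infty\}$. If \eqref{eq:star} holds for some $p>n-1$, then there is a $C^r$ pair with moduli $(\sigma,\omega)$ that satisfies \eqref{eq:close}. Conversely, if there is any $C^r$ pair with moduli $(\sigma,\omega)$, then \eqref{eq:star} holds for $p=n-1$.
\end{theo}

For instance, let $0<\alpha,\beta<1$. A $C^r$ pair with $\gamma$ locally $\alpha$-H\"older and $\Lambda$ locally $\beta$-H\"older exists if $1/\alpha > n-1+\max\{r, 1/(1-\beta)\}$, and does not exist if the opposite strict inequality holds.

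\medskip

Domains that are $C^2$-close to a ball are convex. It turns out that convexity alone imposes the same threshold as $C^2$ smoothness:

\begin{corol}
For every $0<\alpha<1/(n+1)$ there is an $\alpha$-H\"older map from $[0,1]$ onto the closed unit ball of $\R^n$ with convex footprints. No Peano curve $[0,1] \to \R^n$ with convex footprints is $\alpha$-H\"older for any $\alpha>1/(n+1)$.
\end{corol}

Peano curves with convex footprints go back to Pach and Rogers \cite{PR} and to Vince and Wilson \cite{VW}. Recently Paszkiewicz \cite{Pas} constructed a planar Peano curve that maps \emph{every} interval to a convex set, answering the question of Mihalik and Wieczorek. He expects the H\"older threshold for such curves to be $1/4$. The Corollary bounds that threshold by $1/3$, but does not determine it.

The following borderline cases are not decided by our results.

\begin{question}
For $r=\infty$, is \eqref{eq:star} with $p=n-1$ always sufficient in Theorem~\ref{thm:B}? Is the exponent $1/(n+1)$ attained in the Corollary?
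\end{question}

Some other fields that combine good regularity with a strong failure of uniqueness are known. Bonatti and Franks \cite{BF} constructed H\"older line fields tangent to many foliations. For every non-Osgood modulus, Colombo and Kumar \cite{CK} constructed a time-dependent divergence-free vector field whose trajectories are not unique for almost every initial point in a cube. Those works do not concern footprints, and we do not use them.

Our construction keeps the architecture of \cite{BM}, which in turn draws on \cite{PR,VW}. We alternate slicing with multiplication by cutoff functions, index the pieces by the intervals of a Cantor set, pass to a limit family of ceiling functions, and glue thin shells. What is new is the quantitative part: the cutoffs are adapted to $\omega$ so that arbitrarily long products of them obey a uniform gradient bound. The resulting curve has the form $(\xi(t), F_t(\xi(t)))$, where $F_t$ behaves like a local time of $\xi$. The plane-filling curve of T\'oth and Werner \cite{TW,NR} has the same form. Likewise, our obstruction to H\"older continuity is a geometric version of Berman's principle that a regular local time forces an irregular path \cite{Berman,GH}.

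\medskip

Section~\ref{sec:local} contains the construction on a single shell, summarized in Proposition~\ref{prop:main}. Section~\ref{sec:obstructions}, which can be read independently, proves the necessary conditions. In Section~\ref{sec:proofs} we glue the shells and deduce the results stated above.

\section{Local construction}\label{sec:local}

\subsection{Notation and the main proposition}

Put $d=n-1$. For $F \in C^1(\Sph)$, the gradient $\nabla F(x)$ is a vector of $\R^n$ tangent to $\Sph$. Concavity gives
$$
\omega(\lambda s) \le \max\{1,\lambda\}\, \omega(s) \qquad (\lambda, s \ge 0).
$$
The same holds for $\sigma$, and for $\Omega$ when it is finite; we use these inequalities without comment. The function
$$
L(s) = \omega(s)/s
$$
is nonincreasing.

In this section, $X \lesssim Y$ means $X \le CY$, where $C$ may depend on $n$, $p$, $\sigma$, $\omega$, on the integer $q$ fixed below, and on the order $k$ of differentiation when there is one. It never depends on the level of the construction.

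\begin{prop}\label{prop:main}
Assume \eqref{eq:star} for some $p>d$, and fix $e \in \Sph$. There are continuous maps $\xi : [0,1] \to \Sph$ and $t \in [0,1] \mapsto F_t \in C^r(\Sph)$ such that, for all $0 \le s \le t \le 1$ and $x,x' \in \Sph$:
\begin{enumerate}[label=\upshape(\roman*)]
\item\label{P:ends} $F_0 \equiv 0$, $F_1 \equiv 1$, and $\xi(0)=\xi(1)=e$;
\item\label{P:mono} $F_s \le F_t$;
\item\label{P:local} $F_s(x) = F_t(x)$ if $x \notin \xi([s,t])$;
\item\label{P:sigma} $|\xi(t)-\xi(s)| + \|F_t-F_s\|_0 \lesssim \sigma(t-s)$;
\item\label{P:vert} $|\nabla F_t(x) - \nabla F_s(x)| \lesssim \omega\big(F_t(x)-F_s(x)\big)$;
\item\label{P:horiz} $|\nabla F_t(x) - \nabla F_t(x')| \lesssim \omega(|x-x'|)$.
\end{enumerate}
\end{prop}

Following \cite{BM}, we call the $F_t$ \emph{ceiling functions}. Property~\ref{P:local} says that the ceiling rises only above the current position of $\xi$. This will force the point $(\xi(t),F_t(\xi(t)))$ to visit everything below the ceiling.

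The rest of the section proves the proposition. Multiplying $\sigma$ by a constant, we assume that $\sigma(1)=1$.

\subsection{Choice of scales}

There is $c_0 \ge 1$, depending only on $n$, such that for $0<\delta \le 1 \le \lambda$, a $\delta$-separated subset of $\Sph$ has at most $c_0\lambda^d$ points in any closed ball of radius $\lambda\delta$. Since $p>d$, we can fix an integer $q \ge 4$ such that
$$
B := \lceil c_0 (3q)^d \rceil \quad \text{satisfies} \quad 6B \le q^p .
$$
Note that $B \ge q$. Put $\delta_j = q^{-j}$ for $j \ge 0$. A piece of level $j$ will have width $\lesssim \delta_j$ and height at most $h_j$, and will be filled in time $\tau_j$. These numbers are chosen as follows.

\begin{lemma}\label{lem:scales}
There are integer powers of two $1 = H_0 \ge H_1 \ge \cdots$ such that
\begin{equation}\label{eq:heights}
\Omega(H_j) \lesssim \delta_j, \qquad H_j \lesssim \delta_j^k \ \text{ for all integers } 1 \le k \le r,
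\end{equation}
and such that the numbers
$$
h_j = 2^{-j}H_j, \qquad m_j = h_{j-1}/h_j \in \N, \qquad \tau_j = \prod_{i=1}^j \frac{1}{2Bm_i+1}
$$
satisfy $\delta_j \lesssim \sigma(\tau_j)$.
\end{lemma}

\begin{proof}
Choose $\theta_j \in (0,1]$ with $\sigma(\theta_j) = \delta_j$; then $\theta_j \to 0$. By \eqref{eq:star}, the bounds \eqref{eq:heights} hold with $\eta_p(\theta_j) = \theta_j\delta_j^{-p}$ in place of $H_j$. Since $\delta_j$ decreases to $0$, they also hold for the nonincreasing sequence $Y_j = \max_{i \ge j} \theta_i \delta_i^{-p}$. Let $H_j$ be the power of two with $H_j \le Y_j/Y_0 < 2H_j$. Then \eqref{eq:heights} holds, and
$$
\tau_j \ge (3B)^{-j} h_j = (6B)^{-j} H_j \ge \delta_j^p H_j \ge \frac{\theta_j}{2Y_0}.
$$
Hence $\delta_j = \sigma(\theta_j) \lesssim \sigma(\tau_j)$.
\end{proof}

\subsection{Partitions of unity adapted to $\omega$}

We begin with a smooth step function whose slope is controlled by its value.

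\begin{lemma}\label{lem:step}
There are absolute constants $A_0, A_1, \dots$ with the following property. Let $g : (0,1] \to [0,\infty)$ be nonincreasing, with $\int_0^1 g \le 1$. Then there is a $C^\infty$ function $\phi : \R \to [0,1]$ with $\phi^{-1}(0) = (-\infty,0]$ and $\phi(1-y) = 1-\phi(y)$, such that
$$
|\phi^{(k)}| \le A_k \ \text{ for } k \ge 1, \qquad |\phi'(y)|\, g(\phi(y)) \le A_0 \ \text{ for } y>0.
$$
\end{lemma}

\begin{proof}
Fix a nondecreasing $C^\infty$ map $\chi$ of $[0,1]$ onto itself, all of whose derivatives vanish at both endpoints. For $l \ge 2$ let $\ell_l = 2^{-l}g(2^{-l}) + l^{-2}$. Monotonicity of $g$ gives $\sum \ell_l \le 2\int_0^1 g + 1 \le 3$. So we can divide $(0,\frac12]$, from right to left, into consecutive intervals $I_2, I_3, \dots$ with $|I_l| \ge \ell_l/6$.

On $I_l$, let $\phi$ be the affinely rescaled copy of $\chi$ that rises from $2^{-l}$ to $2^{1-l}$. There we have
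$$
|\phi^{(k)}| \le 6^k \|\chi^{(k)}\|_0\, 2^{-l} l^{2k}, \qquad
|\phi'|\, g(\phi) \le 6\|\chi'\|_0 \frac{2^{-l} g(2^{-l})}{\ell_l} \le 6 \|\chi'\|_0 .
$$
The first bound tends to $0$ as $l \to \infty$, so $\phi$ extends smoothly by zero to $(-\infty,0]$. Extend it to the right of $\frac12$ by the required symmetry. For $\frac12 \le y < 1$ we have $\phi'(y) = \phi'(1-y)$ and $g(\phi(y)) \le g(\phi(1-y))$, so the bounds persist.
\end{proof}

A piece of level $j$ will be a product of cutoffs from all levels $i \le j$. The factor $2^{i-j}$ in the next lemma makes their contributions to the gradient summable.

For $i \ge 1$, fix a maximal $\delta_i$-separated set $Z_i \subset \Sph$. We write $D$ for differentiation in $\R^n$.

\begin{lemma}\label{lem:partition}
There are $C^\infty$ functions $\rho_{i,z} : \R^n \to [0,1]$, for $i \ge 1$ and $z \in Z_i$, such that:
\begin{enumerate}[label=\upshape(\alph*)]
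\item\label{R:sum} $\sum_{z \in Z_i} \rho_{i,z} = 1$ on $\Sph$, and $\rho_{i,z}(x) = 0$ if $|x-z| \ge 2\delta_i$;
\item\label{R:smooth} $|D^k \rho_{i,z}| \lesssim \delta_i^{-k}$ for every $k \ge 1$;
\item\label{R:log} for every $j \ge i$, at the points where $\rho_{i,z}>0$,
$$
|D\rho_{i,z}|/\rho_{i,z} \lesssim 2^{i-j} L(H_{j-1}\rho_{i,z}).
$$
\end{enumerate}
\end{lemma}

\begin{proof}
For $0<s \le 1$, define
$$
g_i(s) = \sum_{j \ge i} 2^{j-i} \frac{H_{j-1}}{\omega(H_{j-1}s)} .
$$
This function is positive and nonincreasing. By \eqref{eq:heights} and $q \ge 4$,
$$
\int_0^1 g_i = \sum_{j \ge i} 2^{j-i}\, \Omega(H_{j-1}) \le A\delta_i
$$
with $A$ independent of $i$. In particular $g_i$ is finite. Let $\phi_i$ be given by Lemma~\ref{lem:step} for $g = g_i/(A\delta_i)$. Order $Z_i$ arbitrarily and set
$$
b_{i,z}(x) = \phi_i\left(2 - \frac{|x-z|^2}{\delta_i^2}\right), \qquad
\rho_{i,z} = b_{i,z} \prod_{z'<z} (1-b_{i,z'}).
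$$
The function $b_{i,z}$ equals $1$ for $|x-z| \le \delta_i$ and $0$ for $|x-z| \ge \sqrt2\,\delta_i$. Since $\sum_z \rho_{i,z} = 1 - \prod_z (1-b_{i,z})$, maximality of $Z_i$ gives \ref{R:sum}. Near any given point, at most $2^d c_0$ of the factors of $\rho_{i,z}$ are nonconstant. Together with the bounds on $\phi_i^{(k)}$, this gives \ref{R:smooth}.

Let $f$ be one of these factors. By the symmetry of $\phi_i$, it has the form $\phi_i \circ \zeta$, where $|D\zeta| \lesssim 1/\delta_i$ on the support of $Df$. At a point where $\rho_{i,z}>0$ we have $f \ge \rho_{i,z}$, and Lemma~\ref{lem:step} gives, for each $j \ge i$,
$$
|Df| \lesssim \frac{1}{g_i(f)} \le 2^{i-j} f\, L(H_{j-1}f) \le 2^{i-j} f\, L(H_{j-1}\rho_{i,z}).
$$
Dividing by $f$ and summing over the nonconstant factors, we get \ref{R:log}.
\end{proof}

\subsection{A family of pieces}

\begin{defn}
A \emph{word} of length $|w|=j \ge 0$ is a sequence
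$$
w = \big((a_1,z_1),\dots,(a_j,z_j)\big), \qquad a_i \in \{1,\dots,m_i\}, \quad z_i \in Z_i, \quad |z_i - z_{i-1}| \le 3\delta_{i-1},
$$
where $z_0=e$. Its \emph{center} is $z_w = z_j$. Its \emph{descendants} are the words that begin with $w$, and its \emph{children} are the descendants of length $j+1$. We put
$$
P_w = \prod_{i=1}^j \rho_{i,z_i}, \qquad u_w = h_j P_w|_{\Sph}.
$$
A \emph{block of level $j \ge 1$} is a function $\lambda h_{j-1} P_w|_{\Sph}$ with $|w|=j$ and $0 \le \lambda \le 1$.
\end{defn}

For the empty word, $u_\emptyset \equiv 1$. In general $u_w(x)=0$ if $|x-z_w|>2\delta_{|w|}$. So if $|w|=j-1$ and $u_w\rho_{j,z} \not\equiv 0$, then $|z-z_w| \le 2\delta_{j-1}+2\delta_j \le 3\delta_{j-1}$. Since $m_jh_j = h_{j-1}$, it follows that
\begin{equation}\label{eq:children}
u_w = \sum_{w' \text{ child of } w} u_{w'} .
\end{equation}
The children of $w$ have at most $B$ distinct centers, and the $m_j$ children with a given center share the same function $P_{w'}$. Therefore:
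\begin{equation}\label{eq:siblings}
\text{any subsum of \eqref{eq:children} is a sum of at most $B$ blocks of level $j$.}
\end{equation}

\begin{lemma}\label{lem:blocks}
Every block $v$ of level $j$ satisfies:
\begin{enumerate}[label=\upshape(\alph*)]
\item\label{B:norm} $\|v\|_0 \lesssim \delta_j$, and $\|v\|_k \lesssim 2^{-j}$ for all integers $k \le r$;
\item\label{B:vert} $|\nabla v(x)| \lesssim 2^{-j}\omega(2^j v(x))$;
\item\label{B:horiz} $|\nabla v(x) - \nabla v(x')| \lesssim 2^{-j}\omega(|x-x'|)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $v = \lambda 2^{1-j}H_{j-1}P_w$. In each term of Leibniz's formula for $D^kP_w$, at most $k$ factors are differentiated, and the others lie in $[0,1]$. Hence, for every $k \ge 0$,
\begin{equation}\label{eq:leibniz}
|D^kP_w| \lesssim \Big( \sum_{i=1}^j \delta_i^{-1} \Big)^k \lesssim \delta_j^{-k}.
\end{equation}
With \eqref{eq:heights} and $\delta_{j-1} = q\delta_j$, this gives \ref{B:norm}.

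A zero of $v$ is a minimum, so \ref{B:vert} holds there. Elsewhere we use Lemma~\ref{lem:partition}\ref{R:log} and the inequalities $H_{j-1}\rho_{i,z_i} \ge H_{j-1}P_w \ge 2^{j-1}v$:
$$
|\nabla v| \lesssim v \sum_{i=1}^j 2^{i-j} L(H_{j-1}\rho_{i,z_i}) \le 2 v L(2^{j-1}v) \le 4 \cdot 2^{-j}\omega(2^jv).
$$

For \ref{B:horiz}, note that $H_{j-1}/\omega(H_{j-1}) \le \Omega(H_{j-1}) \lesssim \delta_j$ and $H_{j-1} \lesssim \delta_j$. Thus $H_{j-1}/\delta_j \lesssim \omega(\delta_j)$. By \eqref{eq:leibniz} with $k=1,2$,
\begin{equation*}
|\nabla v(x) - \nabla v(x')| \lesssim 2^{-j}\omega(\delta_j) \min\Big\{1, \frac{|x-x'|}{\delta_j}\Big\} \le 2^{-j}\omega(|x-x'|). \qedhere
\end{equation*}
\end{proof}

\subsection{Time intervals and ceiling functions}

We attach to each word $w$ a closed interval $J_w$ of length $\tau_{|w|}$, starting with $J_\emptyset = [0,1]$. If $|w|=j-1$, cut $J_w$ into $2Bm_j+1$ equal parts, and assign the second, fourth, \dots\ parts to the children of $w$, in any order, until every child has one. There are enough parts, since $w$ has at most $Bm_j$ children. The components of what remains of $J_w$ are the \emph{gaps} of $w$. Each has length at least $\tau_j$, and there is one at each end of $J_w$.

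The intervals $J_w$ with $|w|=j$ are disjoint, and we order the words of length $j$ by the position of their intervals. Put $t_w = \max J_w$ and
$$
F^j_t = \sum_{|w|=j,\ t_w \le t} u_w .
$$
These functions are nondecreasing in $t$, with $F_0^j \equiv 0$ and, by \eqref{eq:children}, $F_1^j \equiv 1$.

\begin{lemma}\label{lem:limit}
The limit $F_t = \lim_j F^j_t$ exists in $C^r(\Sph)$. If $|t-s| \le \tau_j$, then $\|F_t-F_s\|_0 \lesssim \delta_j$, and $\|F_t-F_s\|_k \lesssim 2^{-j}$ for all integers $k \le r$.
\end{lemma}

\begin{proof}
By \eqref{eq:children}, only a word $w$ of length $j-1$ with $t \in J_w$ can contribute to $F_t^j - F_t^{j-1}$. There is at most one such word, and its contribution is a subsum of \eqref{eq:children}. By \eqref{eq:siblings} and Lemma~\ref{lem:blocks}\ref{B:norm}, the limit exists, with $\|F_t-F_t^j\|_0 \lesssim \delta_j$ and $\|F_t-F_t^j\|_k \lesssim 2^{-j}$.

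The points $t_w$ with $|w|=j$ are more than $\tau_j$ apart. So if $0 \le t-s \le \tau_j$, then $F^j_t-F^j_s$ is zero or a single $u_w$. The latter is a block of level $j$ if $j \ge 1$, and is the constant $1$ if $j=0$. The estimates follow.
\end{proof}

In particular, $t \mapsto F_t$ is continuous in $C^r(\Sph)$. The gradient estimates depend on the following decomposition.

\begin{lemma}\label{lem:decomposition}
For $s \le t$ and $j \ge 1$, the function $F^j_t - F^j_s$ is a sum of blocks, with at most $2B$ blocks of each level $1,\dots,j$.
\end{lemma}

\begin{proof}
The difference is the sum of $u_w$ over the set $W$ of words of length $j$ with $s<t_w \le t$. These words are consecutive. Call a nonempty word of length at most $j$ \emph{full} if all its descendants of length $j$ belong to $W$. Call it \emph{maximal} if it is full and its parent is empty or not full. By \eqref{eq:children}, the difference is the sum of $u_w$ over the maximal words.

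If the parent of a maximal word is nonempty, its descendants of length $j$ are consecutive, and some but not all of them lie in $W$. So they include the first or the last element of $W$. It follows that the maximal words of any given length have at most two parents. Now apply \eqref{eq:siblings}.
\end{proof}

\begin{lemma}\label{lem:gradient}
Properties \ref{P:vert} and \ref{P:horiz} of Proposition~\ref{prop:main} hold.
\end{lemma}

\begin{proof}
Since $F^j_t \to F_t$ in $C^1$, it is enough to prove them for $F^j$, uniformly in $j$. Write $F^j_t-F^j_s = \sum_\nu v_\nu$ as in Lemma~\ref{lem:decomposition}, and let $i(\nu)$ be the level of $v_\nu$. Then $\sum_\nu 2^{-i(\nu)} \le 2B$. Taking $s=0$ and summing Lemma~\ref{lem:blocks}\ref{B:horiz} gives \ref{P:horiz}.

For \ref{P:vert}, put $y = \sum_\nu v_\nu(x)$. If $y=0$, all the $\nabla v_\nu(x)$ vanish. Otherwise, Lemma~\ref{lem:blocks}\ref{B:vert} and the inequality $\omega(y') \le (1+y'/y)\,\omega(y)$ give
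\begin{equation*}
\sum_\nu |\nabla v_\nu(x)| \lesssim \sum_\nu \Big( 2^{-i(\nu)} + \frac{v_\nu(x)}{y} \Big)\, \omega(y) \le (2B+1)\,\omega(y). \qedhere
\end{equation*}
\end{proof}

\subsection{The curve $\xi$}

We define continuous curves $\xi_j : [0,1] \to \Sph$ such that $\xi_j \equiv z_w$ on $J_w$ whenever $|w|=j$. Start with $\xi_0 \equiv e$. To obtain $\xi_j$, modify $\xi_{j-1}$ only in the interiors of the intervals $J_w$ with $|w|=j-1$. On the interval of each child $w'$, let $\xi_j \equiv z_{w'}$. On each gap of $w$, join the values already prescribed at its ends by a shortest geodesic, traversed at constant speed.

These geodesics have length $\lesssim \delta_j$, and $\|\xi_j-\xi_{j-1}\|_0 \lesssim \delta_j$. Hence $\xi_j$ converges uniformly to a curve $\xi$ with $\xi(0)=\xi(1)=e$ and
\begin{equation}\label{eq:xi}
\|\xi-\xi_j\|_0 \lesssim \delta_j .
\end{equation}

\begin{lemma}\label{lem:curve}
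Properties \ref{P:local} and \ref{P:sigma} of Proposition~\ref{prop:main} hold.
\end{lemma}

\begin{proof}
If $u_w$ occurs in $F^j_t-F^j_s$, then $t_w \in [s,t]$ and $z_w = \xi_j(t_w)$. By \eqref{eq:xi}, the support of $F^j_t-F^j_s$ therefore lies within distance $\lesssim \delta_j$ of the compact set $\xi([s,t])$. Letting $j \to \infty$ gives \ref{P:local}.

Since $\tau_{i-1}/\tau_i > B \ge q$, the sequence $\delta_i/\tau_i$ increases. So $\xi_j$ has Lipschitz constant $\lesssim \max_{i \le j} \delta_i/\tau_i = \delta_j/\tau_j$. Given $s<t$, choose $j \ge 0$ with $\tau_{j+1} < t-s \le \tau_j$. By \eqref{eq:xi} and Lemmas~\ref{lem:limit} and~\ref{lem:scales},
\begin{equation*}
|\xi(t)-\xi(s)| + \|F_t-F_s\|_0 \lesssim \delta_j = q\delta_{j+1} \lesssim \sigma(\tau_{j+1}) \le \sigma(t-s). \qedhere
\end{equation*}
\end{proof}

Properties \ref{P:ends} and \ref{P:mono} hold by construction. Together with Lemmas~\ref{lem:limit}, \ref{lem:gradient} and~\ref{lem:curve}, this proves Proposition~\ref{prop:main}.

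\section{Obstructions to regularity}\label{sec:obstructions}

For a continuous curve $\gamma$ with footprints $K_t$, put $V(t) = \vol K_t$. This function is nondecreasing. It is continuous because
\begin{equation}\label{eq:new}
K_t \setminus K_s \subset \gamma([s,t]) \qquad (s \le t).
\end{equation}
We still write $d=n-1$.

\subsection{Smooth footprints}

The next proposition assumes no uniformity in $t$ for the smoothness of $K_t$.

\begin{prop}\label{prop:obstruction}
Let $\gamma : [0,b] \to \R^n$ be continuous, let $0<a<b$, and let $k \ge 1$ be an integer. Suppose that $K_t$ is a $C^k$ domain for every $t \in [a,b]$, that $K_a \ne K_b$, and that $\gamma|_{[a,b]}$ is $\sigma$-continuous. Then:
\begin{enumerate}[label=\upshape(\roman*)]
\item\label{O:sigma} $\eta_d(\tau) = O(\sigma(\tau)^k)$;
\item\label{O:omega} if the boundaries $\partial K_t$, $t \in [a,b]$, are tangent to an $\omega$-continuous hyperplane field on their union, then $\Omega(\eta_d(\tau)) = O(\sigma(\tau))$, and in particular $\Omega(1)<\infty$;
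\item\label{O:endpoint} $\gamma|_{[a,b]}$ is not H\"older of exponent $1/(d+k)$.
\end{enumerate}
\end{prop}

A \emph{box} is a set $Q = U \times (c_1,c_2)$, taken together with coordinates $(x,y) \in \R^d \times \R$ that differ from the standard ones by a signed permutation. Here $U$ is an open ball with rational center and radius, and $c_1,c_2$ are rational. There are countably many boxes. Let $T(Q)$ be the set of $t \in [a,b]$ such that $\gamma(t) \in Q$ and
$$
K_t \cap Q = \{ (x,y) \in Q \mid y \le f_t(x) \}
$$
for some $f_t \in C^k(\overline U)$ with values in $(c_1,c_2)$.

If $\gamma(t) \in \partial K_t$, then $t$ belongs to some $T(Q)$, by the implicit function theorem. Otherwise $\gamma$ stays in $K_t$ for a while after time $t$. So for each $t \in [a,b)$:
\begin{equation}\label{eq:alternative}
\text{$t \in T(Q)$ for some $Q$, or $V$ is constant on $[t,t']$ for some $t'>t$.}
\end{equation}

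\begin{lemma}\label{lem:increment}
Let $s<t$ belong to $T(Q)$. Suppose that $\gamma([s,t]) \subset Q$ and $\diam \gamma([s,t]) \le \delta$, where $\delta>0$. Then $u = f_t-f_s \ge 0$ satisfies
$$
V(t)-V(s) \le C\delta^d\|u\|_0, \qquad \|u\|_0 \le C\delta^k\|u\|_k,
$$
where $C$ depends only on $n$ and $k$. If moreover $|\nabla u| \le A\,\omega(u)$ on $U$, then $\Omega(\|u\|_0) \le 2A\delta$.
\end{lemma}

\begin{proof}
By \eqref{eq:new}, $V(t)-V(s) = \int_U u$, and $u$ is supported in the projection of $\gamma([s,t])$. This projection is a compact subset of $U$ of diameter at most $\delta$, which gives the first bound.

Extend $u$ by zero to a $C^k$ function on $\R^d$, and assume $u \not\equiv 0$. A segment of length $2\delta$ that starts at a maximum point of $u$ ends outside the support. Taylor's formula at the far end gives the second bound. The last assertion is Osgood's argument: integrate $|\nabla u|/\omega(u) \le A$ along this segment up to the first zero of $u$.
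\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:obstruction}]
Since $K_b$ is the closure of its interior and $K_a$ is a closed proper subset, $V(a)<V(b)$. Let $\mu$ be the Stieltjes measure of $V$ on $[a,b]$. It has no atoms, so its support $E$ is a nonempty compact set without isolated points. By \eqref{eq:alternative}, a point of $E$ that lies in no $T(Q)$ is either $b$ or the left endpoint of a component of $[a,b] \setminus E$. Thus $E$ is covered by countably many points and the countably many sets
$$
T(Q,m) = \{ t \in E \cap T(Q) \mid \|f_t\|_k \le m \}, \qquad m \in \N.
$$
By Baire's theorem, there are $Q$, $m$, and an open interval $I \subset (a,b)$ meeting $E$, such that $T(Q,m) \cap I$ is dense in $E \cap I$. Shrinking $I$ around a point of $T(Q,m)$, we may assume that $\gamma(I) \subset Q$. Put $c = \mu(I)/(4|I|) > 0$.

Let $0<\tau<|I|$. Divide $I$ into at most $2|I|/\tau$ intervals of length at most $\tau$. One of them has measure at least $2c\tau$. Its interior contains two points of $E$ between which $V$ increases by more than $c\tau$. By density and continuity, we obtain $s<t$ in $T(Q,m) \cap I$ with
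$$
t-s \le \tau, \qquad V(t)-V(s) > c\tau .
$$
Apply Lemma~\ref{lem:increment}, with $\delta$ a fixed multiple of $\sigma(\tau)$. Since $\|u\|_k \le 2m$, we get
$$
c'\eta_d(\tau) \le \|u\|_0 \le C'\sigma(\tau)^k
$$
with positive constants independent of $\tau$. This proves \ref{O:sigma}.

In the situation of \ref{O:omega}, the tangent hyperplanes at $(x,f_s(x))$ and $(x,f_t(x))$ are at distance $O(\omega(u(x)))$. Their slopes are bounded in terms of $m$, so $|\nabla u| \le A\,\omega(u)$ with $A$ independent of $\tau$. The lemma gives $\Omega(c'\eta_d(\tau)) = O(\sigma(\tau))$, and \ref{O:omega} follows.

For \ref{O:endpoint}, suppose that $\gamma|_{[a,b]}$ is H\"older of exponent $1/(d+k)$. For each box $Q$, fix a countable base of the separable space $C^k(\overline U)$. For each basic open set $\mathcal O$, only countably many points of $\{t \in T(Q) \mid f_t \in \mathcal O\}$ are isolated from the right in that set. Let $N$ be the countable set of all such points, for all $Q$ and $\mathcal O$.

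If $t \in T(Q) \setminus N$, there are $t_i>t$ in $T(Q)$ with $t_i \to t$ and $\|f_{t_i}-f_t\|_k \to 0$. For large $i$, Lemma~\ref{lem:increment} applies and gives
$$
V(t_i)-V(t) \le C''(t_i-t)\,\|f_{t_i}-f_t\|_k = o(t_i-t).
$$
By \eqref{eq:alternative}, the lower right derivative of $V$ therefore vanishes at every point of $[a,b) \setminus N$.

A classical argument now gives a contradiction. Choose $\kappa>0$ so that $G(t) = V(t)-\kappa t$ satisfies $G(a)<G(b)$, and choose $y \in (G(a),G(b)) \setminus G(N)$. Let $t$ be the last time at which $G=y$. Then $t \in [a,b) \setminus N$ and $G>y$ on $(t,b]$, so the lower right derivative of $V$ at $t$ is at least $\kappa$.
\end{proof}

\subsection{Convex footprints}

Here an energy estimate takes the place of Taylor's formula.

\begin{prop}\label{prop:convex}
If an $\alpha$-H\"older Peano curve $\gamma : [0,1] \to \R^n$ has convex footprints, then $\alpha \le 1/(n+1)$.
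\end{prop}

\begin{proof}
Let $a$ be the last time at which $V = V(1)/2$. Then $K_a$ has interior, and $V(t)>V(a)$ for $t>a$; in particular $\gamma(a) \in \partial K_a$. Choose orthonormal coordinates $(x,y) \in \R^d \times \R$ with the origin in $\interior K_a$ and with $\gamma(a)$ on the positive $y$-axis. Take an open ball $U \subset \R^d$ centered at $0$ with $2U \times \{0\} \subset K_a$, and take $b>a$ with $\gamma([a,b]) \subset U \times (0,\infty)$.

For $t \in [a,b]$, the functions $f_t(x) = \max\{ y \mid (x,y) \in K_t\}$ are concave, nonnegative and uniformly bounded on $2U$. So they are uniformly Lipschitz on $U$, and $\mathcal E(t) = \int_U |\nabla f_t|^2$ is bounded.

Let $a \le s<t \le b$ and $\diam\gamma([s,t]) \le \delta$. By \eqref{eq:new}, $u = f_t-f_s \ge 0$ has compact support in $U$, of diameter at most $\delta$, and $\int u = V(t)-V(s)$. The distributional Laplacian of $f_s$ is nonpositive, so $\int \nabla f_s \cdot \nabla u \ge 0$. Hence $\int |\nabla u|^2 \le \mathcal E(t)-\mathcal E(s)$. By the Cauchy--Schwarz and Poincar\'e inequalities,
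$$
\big(V(t)-V(s)\big)^2 \le C\delta^d \int u^2 \le C'\delta^{d+2} \int |\nabla u|^2 \le C'\delta^{n+1}\big(\mathcal E(t)-\mathcal E(s)\big).
$$
Divide $[a,b]$ into $M$ equal intervals, so that we can take $\delta = O(M^{-\alpha})$ for all of them. Summing, and using Cauchy--Schwarz again, we get
$$
0 < \big(V(b)-V(a)\big)^2 = O\big(M^{1-\alpha(n+1)}\big) \qquad (M \to \infty).
$$
Therefore $\alpha(n+1) \le 1$.
\end{proof}

\section{Proofs of the theorems}\label{sec:proofs}

We first glue rescaled copies of the construction of Section~\ref{sec:local}.

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Assume \eqref{eq:star} with $p>d$, and take $\xi$ and $F_s$ from Proposition~\ref{prop:main}. For each integer $k \le r$, the number $M_k = \max_s \|F_s-s\|_k$ is finite. On each interval $[2^l,2^{l+1}]$, $l \in \Z$, the prescribed function $k(t)$ is bounded and $\epsilon(t)$ has a positive minimum. Cut each of these intervals into finitely many short ones. We obtain an increasing sequence $(t_i)_{i \in \Z}$, containing all powers of two, such that $\Delta_i = t_{i+1}-t_i$ satisfies $\Delta_i M_{k(t)} < \epsilon(t)$ for $t \in [t_i,t_{i+1}]$.

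For $t = t_i + s\Delta_i$ with $s \in [0,1]$, define
$$
R_t = t_i + \Delta_i F_s, \qquad X(t) = \xi(s), \qquad \gamma(t) = R_t(X(t))\, X(t),
$$
and put $\gamma(0)=0$. By property~\ref{P:ends} the definitions agree at the times $t_i$. The curve $\gamma$ is continuous, $R_t$ is nondecreasing in $t$, and $\|R_t-t\|_{k(t)} < \epsilon(t)$. Since the $F_s$ are uniformly Lipschitz, property~\ref{P:sigma} shows that $\gamma$ is locally $\sigma$-continuous on $(0,\infty)$.

Next we identify the footprints. By monotonicity, $K_t$ is contained in the domain described in \eqref{eq:close}. Conversely, let $x \in \Sph$ and $0<y \le R_t(x)$. Since $R_s(x)$ is continuous in $s$ and tends to $0$ with $s$, there is a first time $s \in (0,t]$ at which $R_s(x)=y$. For $0<s'<s$ we have $R_{s'}(x)<R_s(x)$, so $x \in X([s',s])$ by property~\ref{P:local}. Letting $s' \to s$ gives $X(s)=x$, and hence $\gamma(s) = yx$. This proves \eqref{eq:close}. In particular $K_t$ is a $C^r$ domain whose boundary contains $\gamma(t)$ and avoids $0$.

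For $x \in \Sph$ and $y>0$, choose $t$ with $R_t(x)=y$ and set
$$
\psi(x,y) = \nabla R_t(x), \qquad \Lambda(yx) = \big( yx - \psi(x,y) \big)^\perp .
$$
The choice of $t$ does not matter, because two ordered $C^1$ functions have equal gradients wherever they agree. The vector $R_t(x)x - \nabla R_t(x)$ has length at least $R_t(x)$ and is normal to $\partial K_t$. So $\Lambda$ is tangent to all the boundaries.

If $y=F_t(x)$ and $y'=F_s(x')$ with $s,t \in [0,1]$, properties \ref{P:horiz} and \ref{P:vert} give
$$
|\nabla F_t(x) - \nabla F_s(x')| \lesssim \omega(|x-x'|) + \omega(|F_t(x')-y'|) \lesssim \omega(|x-x'|+|y-y'|).
$$
After rescaling, this says that $\psi$ is $\omega$-continuous on each closed shell $\Sph \times [t_i,t_{i+1}]$. It is then $\omega$-continuous on any finite union of consecutive shells. Hence $\Lambda$ is locally $\omega$-continuous on $\R^n \setminus \{0\}$.

For the converse, let $(\gamma,\Lambda)$ be a $C^r$ pair with moduli $(\sigma,\omega)$. Take $b=1$, and take $a>0$ so small that $\diam K_a < \diam K_b$. The boundaries $\partial K_t$, $t \in [a,b]$, lie in the compact set $K_b \setminus \interior K_a$. This set does not contain $\gamma(0)$, so $\Lambda$ is $\omega$-continuous on it. Parts \ref{O:sigma} and \ref{O:omega} of Proposition~\ref{prop:obstruction}, for all integers $k \le r$, give \eqref{eq:star} with $p=d$.
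\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Every pair constructed below comes from Theorem~\ref{thm:B}, and so can be made to satisfy \eqref{eq:close}. For a given pair, $[a,b]$ denotes the interval chosen at the end of the previous proof.

\ref{A:field} The continuous map $\gamma|_{[a,b]}$ has some modulus, so necessity follows from Proposition~\ref{prop:obstruction}\ref{O:omega}. Conversely, suppose $\Omega(1)<\infty$. Let $\sigma_0$ be a modulus equal to $1/\log(1/\tau)$ near $0$, and use the modulus $\sigma(\tau) = \Omega(\sqrt\tau) + \sigma_0(\tau)$. For small $\tau$ we have $\eta_n(\tau) \le \tau\log^n(1/\tau) \le \sqrt\tau$. So \eqref{eq:star} holds with $p=n$ and $r=\infty$.

\ref{A:curve} Proposition~\ref{prop:obstruction}\ref{O:sigma} gives $\tau = O(\sigma(\tau)^{d+k})$ for every $k$, which implies \eqref{eq:subholder}. Conversely, \eqref{eq:subholder} gives $\eta_n = O(\sigma^k)$ for every $k$. Choose constants $C_k \ge 1$ with $k\,\eta_n^{1/k} \le 2^{-k}C_k\,\sigma$ on $(0,1]$, and use
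$$
\omega(s) = \inf_{k \ge 2} C_k s^{1-1/k}.
$$
This function is concave and nondecreasing, and it lies between $\min\{s,1\}$ and $C_2\sqrt s$. So it is a modulus. From $1/\omega(s) \le \sum_k s^{1/k-1}/C_k$ we get
$$
\Omega(\eta_n(\tau)) \le \sum_{k \ge 2} \frac{k\,\eta_n(\tau)^{1/k}}{C_k} \le \sigma(\tau) \qquad (0<\tau \le 1).
$$
Thus \eqref{eq:star} holds with $p=n$ and $r=\infty$. A locally $\omega$-continuous field is locally $\beta$-H\"older for every $\beta<1$.

\ref{A:joint} For small $\tau$ we have $\tau \le \eta_d(\tau)$, so necessity follows from Theorem~\ref{thm:B}. Conversely, \eqref{eq:subholder} gives $\eta_n = O(\sigma^k)$ for every $k$, and the other hypotheses give $\Omega(\eta_n(\tau)) = O(\sigma(\eta_n(\tau))) = O(\sigma(\tau))$. This is \eqref{eq:star} with $p=n$ and $r=\infty$.

\ref{A:finite} Necessity is Proposition~\ref{prop:obstruction}\ref{O:endpoint} with $k=r$. If $1/\alpha > d+r$, choose $p>d$ such that $\lambda = 1/\alpha-p > r$. Take $\sigma(\tau) = \tau^\alpha$ and $\omega(s) = s^{1-1/\lambda}$. Then $\eta_p = \sigma^\lambda$ and $\Omega(\eta_p) = \lambda\sigma$, so \eqref{eq:star} holds.
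\end{proof}

For the Corollary it remains to control the curve near time $0$.

\begin{proof}[Proof of the Corollary]
The second assertion is Proposition~\ref{prop:convex}. Let $0<\alpha<1/(n+1)$, and let $\gamma$ be the curve constructed for Theorem~\ref{thm:A}\ref{A:finite} with $r=2$. Take $k \equiv 2$, and take $\epsilon$ so small that $\partial K_t$ has positive principal curvatures for $1 \le t \le 2$. These $K_t$ are convex. Since $1$ and $2$ are among the times $t_i$, the sets $K_1$ and $K_2$ are the balls of radii $1$ and $2$, and $\gamma(1)=e$, $\gamma(2)=2e$.

Put $T_i = 2^{-i/\alpha}$ for $i \ge 0$. Define $\tilde\gamma(0)=0$ and
$$
\tilde\gamma(t) = 2^{-i-1}\gamma(t'), \qquad t' = 1 + \frac{t-T_{i+1}}{T_i-T_{i+1}}, \qquad t \in [T_{i+1},T_i].
$$
The pieces match at their endpoints, and they are $\alpha$-H\"older with a common constant. This gives the H\"older estimate for times in the same interval or in adjacent ones. For all other $s<t$, the ratio $(t-s)/t$ is bounded away from zero, while $|\tilde\gamma(s)|$ and $|\tilde\gamma(t)|$ are $O(t^\alpha)$. So $\tilde\gamma$ is $\alpha$-H\"older on $[0,1]$.

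Finally, $K_{t'} \setminus K_1 \subset \gamma([1,t']) \subset K_{t'}$ for $1 \le t' \le 2$. It follows that $\tilde\gamma([0,T_i])$ is the closed ball of radius $2^{-i}$, and that $\tilde\gamma([0,t]) = 2^{-i-1}K_{t'}$ for $t \in [T_{i+1},T_i]$. All these sets are convex.
\end{proof}

\end{document}
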